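\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\F{\mathcal{F}}
\def\cS{\mathcal{S}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\d{{\rm d}}
\def\uD{\underline{D}}
\def\supp{{\rm supp}\,}
\def\dist{{\rm dist}}

\begin{document}
\allowdisplaybreaks

\title{\bf Almost sure lower deviations and the inner radius of the support of super-Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A supercritical super-Brownian motion in $\R^d$ with speed $c$ has its front at distance $m(t)=ct-\frac{d+2}{2c}\log t$. We determine, up to $o(1)$, how far behind the front empty regions occur. For $d=1$, the supremum $M_t$ of the support satisfies
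$\liminf_{t\to\infty}(M_t-m(t)+\frac1c\log\log t)=\frac1c\log(C_*D)$
almost surely on survival, where $D$ is the limit of the derivative martingale. For $d\ge2$, let $r_t$ be the distance from the origin to the nearest center of an empty ball of a given radius. We prove that the essential infimum $\uD$ of $D$ over all directions is positive, and that $r_t-m(t)+\frac1c\log\log t$ converges in probability to $\frac1c\log\frac{C_*\uD}{d-1}$. Almost surely this is also the upper limit, while the lower limit is $\frac1c\log\frac{C_*\uD}{d}$. We assume only the $L\log^2L$ condition and the compact support condition. The same results hold for branching Brownian motion.
\end{abstract}

\section{Introduction}

\subsection{Super-Brownian motion}

Fix a branching mechanism
$$\psi(\lambda)=-\alpha\lambda+\beta\lambda^2+\int_0^\infty\big(e^{-\lambda y}-1+\lambda y\big)\,n(\d y)$$
with $\alpha>0$, $\beta\ge0$, $\int_0^\infty (y\wedge y^2)\,n(\d y)<\infty$ and $\psi(\infty)=\infty$. Its positive zero is denoted by $\lambda^*$. The super-Brownian motion $X$ in $\R^d$ with mechanism $\psi$ is the right continuous Markov process on finite measures such that
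$$\E_\mu e^{-\langle f,X_t\rangle}=e^{-\langle V_tf,\mu\rangle}$$
for bounded $f\ge0$. Here $\langle f,\mu\rangle=\int f\,\d\mu$, and $v(t,\cdot)=V_tf$ solves the F-KPP equation
\begin{equation}\label{kpp}
\partial_tv=\tfrac12\Delta v-\psi(v),\qquad v(0,\cdot)=f.
\end{equation}
We put $\P=\P_{\delta_0}$ and $\|\mu\|=\langle1,\mu\rangle$. The filtration of $X$ is $(\F_t)$, and $\cS$ is the event that $X_t\neq0$ for all $t$. Our assumptions are the following.
\begin{itemize}
\item[] {\bf(A1)} $\displaystyle\int_1^\infty y(\log y)^2\,n(\d y)<\infty$.
\item[] {\bf(A2)} $\displaystyle\int^\infty\Big(\int_{\lambda^*}^\xi\psi(u)\,\d u\Big)^{-1/2}\d\xi<\infty$.
\end{itemize}
Condition (A2) is Sheu's criterion for compact support \cite{Sheu}. It implies Grey's condition $\int^\infty\d\lambda/\psi(\lambda)<\infty$. Under (A1) and (A2), $e^{-\alpha t}\|X_t\|$ has a positive limit a.s. on $\cS$, see \cite{Grey}.

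Set
$$c:=\sqrt{2\alpha},\qquad m(t):=ct-\frac{d+2}{2c}\log t.$$
For a unit vector $\theta$, the derivative martingale in direction $\theta$ is
$$D_t(\theta):=\int(ct-\theta\cdot y)\,e^{-c(ct-\theta\cdot y)}\,X_t(\d y).$$
The projection of $X$ on a line is a one-dimensional super-Brownian motion. Hence, by \cite[Theorem 2.4]{KLMR}, $D_t(\theta)$ has a finite limit $D(\theta)\ge0$ a.s. for each $\theta$, and (A1) is necessary and sufficient for this limit to be nondegenerate. In that case $D(\theta)>0$ a.s. on $\cS$. We take a jointly measurable version of $D(\theta)$. When $d=1$ we write $D=D(1)$.

For $d=1$, let $M_t$ be the supremum of the support of $X_t$. Under assumptions slightly stronger than (A1) and (A2), Ren, Song and Zhang \cite{RSZ21} proved that
\begin{equation}\label{gumbel}
\lim_{t\to\infty}\P(M_t\le m(t)-w)=\E\exp\{-C_*De^{cw}\},\qquad w\in\R,
\end{equation}
with the constant $C_*$ given in \eqref{Cstar} below. For branching Brownian motion this is due to Bramson \cite{Bramson} and Lalley and Sellke \cite{LS}. For $d\ge2$, $m(t)$ is the position of the F-KPP front found by G\"artner \cite{Gartner}; see also \cite{Ducrot,RRR}.

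\subsection{Main results}

The probability that $M_t$ is unusually small is well understood. For branching Brownian motion and $\delta<1$, Derrida and Shi \cite{DS} found the exponential rate of $\P(M_t\le\delta ct)$, and Chen, He and Mallein \cite{CHM} found its exact asymptotics. Ren, Song and Zhang \cite{RSZ22} obtained the exact asymptotics for super-Brownian motion conditioned on $\cS$. Small values of $D$ are studied in \cite{CH}. In \cite{CHM,DS,RSZ22} the deviation is produced by postponing the first branching of the process or of its skeleton. This can happen only once in a realization. These results therefore do not tell us which lower deviations a realization actually exhibits. That question can be asked in time and in space.

In time, one asks for the lower envelope of $M_t$. For branching random walks and branching Brownian motion, Hu and Shi \cite{HS} and Roberts \cite{Roberts} showed that $(M_t-m(t))/\log t$ has upper limit $1/c$ and lower limit $0$. Hu \cite{Hu15} gave an integral test for the upper envelope. The ergodic theorem of Arguin, Bovier and Kistler \cite{ABK} gives the fraction of time spent at a fixed depth behind $m(t)$. A lower envelope of order $\log\log\log t$ is stated in \cite{Hu16}; we return to it in Remark \ref{rem}.

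In space, one asks how large a ball the population fills. Let $d\ge2$ and fix $\varrho>0$. We call $x$ \emph{vacant} at time $t$ if the open ball $B(x,\varrho)$ has no $X_t$-mass. For a nonempty open subset $\Theta$ of the sphere $\mathbb S^{d-1}$, put
\begin{align*}
r_t(\Theta)&:=\inf\{r\ge0:\ r\theta\text{ is vacant at time $t$ for some }\theta\in\Theta\},\\
\uD(\Theta)&:=\mathop{\rm ess\,inf}_{\theta\in\Theta}D(\theta).
\end{align*}
When $\Theta=\mathbb S^{d-1}$ we write $r_t$ and $\uD$. Thus $r_t$ is the \emph{inner radius} of the $\varrho$-neighborhood of the support. For binary branching Brownian motion the outer radius is known to be $ct+\frac{d-4}{2c}\log t$ up to a tight error \cite{Mallein}. Its limit law and the extremal process were obtained in \cite{KLZ,BKLMZ}, using the results of \cite{SBM} on $D(\theta)$. For the inner radius we know only of first order results, such as \cite{Oz}.

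Here is the picture behind our theorems. Formula \eqref{gumbel} suggests that, given the early history, a point at depth $w$ behind the front in direction $\theta$ is vacant with probability about $\exp\{-C_*D(\theta)e^{cw}\}$. There are about $t^{d-1}$ places to try at time $t$, and about $t^d$ up to time $t$. So the deepest vacancies should occur where $C_*\uD e^{cw}$ equals $(d-1)\log t$ or $d\log t$, respectively.

To define the constant, let $u(t,r)=-\log\P(M_t\le r)$ if $d=1$, and let $u(t,r)=-\log\P(r\theta\text{ is vacant at time }t)$ if $d\ge2$. Put
\begin{equation}\label{Cstar}
C_*:=\lim_{t\to\infty}\sqrt{\frac2\pi}\;t^{(d-1)/2}\int_0^\infty ye^{cy}\,u(t,ct+y)\,\d y.
\end{equation}
Lemma \ref{edge} shows that this limit exists in $(0,\infty)$.

\begin{theorem}\label{thm1}
Let $d=1$ and assume (A1) and (A2). Almost surely on $\cS$,
$$\liminf_{t\to\infty}\Big(M_t-m(t)+\frac1c\log\log t\Big)=\frac1c\log(C_*D).$$
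The lower limit along the integers has the same value.
\end{theorem}

\begin{theorem}\label{thm2}
Let $d\ge2$ and assume (A1) and (A2). Then $\uD>0$ almost surely on $\cS$.
\end{theorem}

\begin{theorem}\label{thm3}
Let $d\ge2$ and assume (A1) and (A2). For a nonempty open set $\Theta\subset\mathbb S^{d-1}$, put
$$\chi_t:=r_t(\Theta)-ct+\frac{d+2}{2c}\log t+\frac1c\log\log t.$$
Almost surely on $\cS$,
$$\limsup_{t\to\infty}\chi_t=\frac1c\log\frac{C_*\uD(\Theta)}{d-1},\qquad
\liminf_{t\to\infty}\chi_t=\frac1c\log\frac{C_*\uD(\Theta)}{d}.$$
Moreover, $\chi_t$ converges to its upper limit in probability under $\P(\,\cdot\,|\cS)$.
\end{theorem}

So the inner radius has no Gumbel fluctuations at order one. Its almost sure oscillations are bounded, and their size $\frac1c\log\frac d{d-1}$ depends only on the speed and the dimension.

\begin{theorem}\label{thm4}
Let $X_t$ be the counting measure of a branching Brownian motion in $\R^d$ started from one particle at the origin. Suppose that it has branching rate $b_0$ and offspring law $(p_k)_{k\ge2}$ with $\sum_kk(\log k)^2p_k<\infty$. Put $\alpha=b_0\sum_k(k-1)p_k$, and define $u$ with $1-\P$ in place of $-\log\P$. Then the conclusions of Theorems \ref{thm1}--\ref{thm3} hold, with $\P(\cS)=1$.
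\end{theorem}

\begin{remark}\label{rem}\rm
For binary branching Brownian motion at integer times, the law of the iterated logarithm stated in \cite{Hu16} would give
$\liminf_n(M_n-m(n))/\log\log\log n=-1/c$.
This is incompatible with Theorem \ref{thm4}. We therefore give a short independent check that deviations of order $\log\log n$ occur.

Take $c=1$. Gaussian bounds give $-\log\P(M_1\le x)\le Ce^{-2x}$ for all $x\in\R$. By the branching property,
$$\P\big(M_{n+1}\le m(n)-\tfrac13\log\log n\,\big|\,\F_n\big)\ge\exp\{-C(\log n)^{2/3}\Sigma_n\},$$
where $\Sigma_n=\int e^{2(y-m(n))}X_n(\d y)$. The sequence $(\Sigma_n)$ is tight \cite{Madaule}. So the right side exceeds $1/n$ with probability tending to one, and its sum over $n$ is a.s. infinite. By L\'evy's conditional Borel--Cantelli lemma, the event on the left occurs infinitely often.
\end{remark}

Applied to small caps, Theorem \ref{thm3} also locates the innermost vacancies. Let $\Theta_{\min}$ be the set of $\theta$ such that $\uD(\Gamma)=\uD$ for every open cap $\Gamma\ni\theta$.

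\begin{corollary}
Let $d\ge2$, in the setting of Theorem \ref{thm3} or Theorem \ref{thm4}.
\begin{description}
\item[(1)] On $\cS$, the supremum of $\dist(x/|x|,\Theta_{\min})$ over the vacant points $x$ with $|x|=r_t$ tends to $0$ in probability.
\item[(2)] For binary branching Brownian motion, let $\bar r_t$ be the largest norm of a particle. Then $\bar r_t-r_t-\frac{d-1}c\log t-\frac1c\log\log t$ is tight as $t\to\infty$.
\end{description}
\end{corollary}

{\bf Proof:} Cover the sphere by finitely many open caps of diameter at most $\epsilon$. If the closure of such a cap $\Gamma$ misses $\Theta_{\min}$, then $\uD(\Gamma)>\uD$ by compactness. By Theorem \ref{thm3}, on $\cS$ all these caps satisfy $r_t(\Gamma)>r_t$ with probability tending to one. This gives (1). Part (2) follows from Theorem \ref{thm4} and \cite{Mallein}.
\hfill$\Box$

\medskip

The main difficulty is uniformity in the direction. The limit $D(\theta)$ is given only for almost every $\theta$, whereas vacancies must be excluded in every direction, with polynomially small error probabilities. Lemmas \ref{unif} and \ref{trial} deal with this. The first is a soft bound that holds in all directions at once. The second uses repeated trials to turn it into a bound on mass lying far behind the front, where the equation is nearly linear. Two classical ideas are also used: the multiplicative martingales associated with traveling waves \cite{LS,KLMR}, and the comparison of the leading edge with a heat equation killed at a barrier \cite{Bramson,Gartner,HNRR}.

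The letter $C$ stands for positive constants that may differ between occurrences, and $B$ is a standard Brownian motion. The uniform probability measure on the sphere is written $\d\theta$, and $|\Gamma|$ is the measure of a set $\Gamma$.

\section{Preliminaries}

\subsection{Laplace functionals and traveling waves}

From now on $X$ is either the super-Brownian motion or the branching Brownian motion. Every argument is given for both, so Theorem \ref{thm4} needs no separate proof.

The change of variables $(t,x)\mapsto(c^2t,cx)$ multiplies $D$ by $c$ and $C_*$ by $c^{d+1}$, and the new centering is $cm(t)-(d+2)\log c$. Our statements are invariant under it. We may thus assume that
$$\alpha=\tfrac12,\qquad c=1,\qquad m(t)=t-\big(\nu+\tfrac32\big)\log t,\quad\text{where }\nu:=\tfrac{d-1}2.$$

For super-Brownian motion, a \emph{test function} is a Borel function with values in $[0,\infty]$, and we set $\Pi_t(f):=e^{-\langle f,X_t\rangle}$. The operator $V_t$ is extended to unbounded $f$ by monotone limits. For branching Brownian motion, test functions take values in $[0,1]$, and $\Pi_t(f)$ is the product of $1-f(y)$ over the particles $y$ at time $t$. In this case we define $V_t$ by \eqref{kpp} with
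$\psi(u)=b_0\big(\sum_kp_k(1-u)^k-(1-u)\big)$, so that $\lambda^*=1$. In both cases
\begin{equation}\label{markov}
\E[\Pi_{s+t}(f)\,|\,\F_s]=\Pi_s(V_tf),\qquad \E\langle f,X_t\rangle=e^{t/2}\,{\rm E}f(B_t).
\end{equation}
For test functions $f,f'$ we have
\begin{align}
\Pi_t((1-\epsilon)f)&\le\Pi_t(f)+\epsilon&&\text{if }0\le\epsilon<1,\label{P1}\\
\Pi_t(f')&\le\Pi_t(f)^p&&\text{if }p\ge1\text{ and }f'\ge pf\text{ on }\supp X_t,\label{P2}\\
\Pi_t(f)&\ge\Pi_t(f')-\langle(f-f')_+,X_t\rangle&&\text{if $f'$ is finite}.\label{P3}
\end{align}
These follow from the convexity of $\kappa\mapsto\Pi_t(\kappa f)$ on $[0,1]$, from Bernoulli's inequality, and from a telescoping sum, respectively.

In both cases $\psi$ is convex, $\psi'(0)=-\frac12$ and $\psi'(\lambda^*)>0$. The function $g(u):=\frac12+\psi(u)/u$ is nonnegative and nondecreasing. It is bounded by $\beta u+\int y(1\wedge uy)\,n(\d y)$ in the first case and by $b_0\sum_kkp_k(1\wedge uk)$ in the second. The moment assumptions therefore give
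\begin{equation}\label{gint}
\int_0^\infty\xi\,g(e^{-\xi})\,\d\xi<\infty.
\end{equation}
By the maximum principle, $V_t$ is order preserving, commutes with isometries, and preserves radially nonincreasing functions. For $d=1$ it also preserves nonincreasing functions. Since $\psi'\ge-\frac12$, bounded test functions satisfy
\begin{equation}\label{lin}
V_tf(x)\le V_tf'(x)+e^{t/2}\,{\rm E}(f-f')_+(x+B_t).
\end{equation}

For a bounded test function $\phi$ on $\R$, let $\Pi^\theta_s(\phi)$ be the value of $\Pi_s$ at $y\mapsto\phi(s-\theta\cdot y)$. Let $U_\tau\phi(\xi):=V_\tau\phi(\xi+\tau)$, where $V_\tau$ is the one-dimensional operator. Then $\E[\Pi^\theta_{s+\tau}(\phi)|\F_s]=\Pi_s^\theta(U_\tau\phi)$. Writing out the Gaussian density in \eqref{lin}, we get
\begin{equation}\label{U}
U_\tau\phi(\xi)\le U_\tau\tilde\phi(\xi)+\frac{e^{-\xi}}{\sqrt\tau}\int_\R e^y(\phi-\tilde\phi)_+(y)\,\d y.
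\end{equation}

We need the following facts about the critical traveling wave. They come from \cite[Theorems 2.4 and 2.6]{KLMR} for super-Brownian motion and from \cite{LS,YR} for branching Brownian motion; see also \cite[Section 1.2]{RYZ}. There is a decreasing solution $\Phi$ of $\frac12\Phi''+\Phi'=\psi(\Phi)$ with $\Phi(-\infty)=\lambda^*$ and $\Phi(\xi)\sim\xi e^{-\xi}$ as $\xi\to\infty$. It satisfies $U_\tau\Phi=\Phi$, and for all $k\in\R$ and all $\theta$,
\begin{equation}\label{N}
N^k_s(\theta):=\Pi^\theta_s\big(\Phi(\cdot-k)\big)=\E\big[\exp\{-e^kD(\theta)\}\,\big|\,\F_s\big].
\end{equation}
Because $\psi'(\lambda^*)>0$, the convergence of $\Phi$ to $\lambda^*$ at $-\infty$ is exponentially fast. The function $h(\xi):=e^\xi\Phi(\xi)$ satisfies $h''=2g(\Phi)h\ge0$, $h(-\infty)=0$ and $h(\xi)\sim\xi$. Hence
\begin{equation}\label{h}
0\le h'\le1.
\end{equation}
We also use the nonnegative martingale $W_s(\theta):=\int e^{\theta\cdot y-s}X_s(\d y)$.

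Finally we fix a notation that covers all dimensions. If $d\ge2$, let $A=B(0,\varrho)$ and call $|x|$ the radius of $x$. If $d=1$, let $A=(-\infty,0)$, $\Theta=\{1\}$, $\uD(\Theta)=D$ and $\varrho=1$, and let the radius of $x$ be $x$ itself. A point $x$ is vacant at time $t$ if $X_t(x-A)=0$. For $d=1$ this gives $r_t(\Theta)=M_t\vee0$. A function of the radius will be evaluated at points or at radii, as convenient. Let $f_A$ be the largest test function that vanishes off $A$. Then $u(t,\cdot)=V_tf_A$, and
\begin{equation}\label{vac}
\P(x\text{ is vacant at time }t\,|\,\F_s)=\Pi_s\big(u(t-s,x-\cdot)\big),\qquad s<t.
\end{equation}

\subsection{Some useful estimates}

\begin{lemma}\label{gauss}
\begin{description}
\item[(1)] $V_tf\le C$ for all test functions $f$ and all $t\ge1$.
\item[(2)] For each $\epsilon>0$ there is $C_\epsilon$ with the following property. Let $K$ be open and convex. On the set $\{y:\dist(y,K)\ge\epsilon\}$ define
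$$\Lambda_t(y):=C_\epsilon\exp\Big\{\frac t2-\frac{(\dist(y,K)-\epsilon)^2}{2t}\Big\}.$$
Then $V_tf\le\Lambda_t$ on this set whenever $f$ vanishes off $K$. If $\mu$ is carried by this set, then
$\P_\mu(X_s(K)>0\text{ for some }s\le t)\le\langle\Lambda_t,\mu\rangle$.
\end{description}
\end{lemma}

{\bf Proof:} For branching Brownian motion, (1) is trivial. Part (2) follows by computing the expected number of lines of descent that reach a half-space containing $K$.

For super-Brownian motion, (1) follows from Grey's condition. To prove (2), let $v$ be either $V_tf$ with $f$ bounded, or the log-Laplace functional of $N\int_0^tX_s(K)\,\d s$. Outside $\overline K$, it solves the equation in \eqref{kpp} with zero initial data. Given $y$, choose coordinates such that $K\subset\{x_1<0\}$ and $y_1=\dist(y,K)$. By (A2), the equation $\zeta'=-2(\int_{\lambda^*}^\zeta\psi)^{1/2}$ has a solution on $(0,\infty)$ that decreases from $\infty$ to $\lambda^*$. Since $\frac12\zeta''=\psi(\zeta)$, comparison gives $v(t,x)\le\zeta(x_1)$ for $x_1>0$. As $-\psi(v)\le v/2$, it follows that
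$$v(t,y)\le\zeta(\epsilon)\,e^{t/2}\,{\rm P}\Big(\max_{s\le t}B^1_s\ge y_1-\epsilon\Big)\le\Lambda_t(y),\qquad C_\epsilon=\zeta(\epsilon).$$
Now let $f$ or $N$ increase. The last assertion follows by the right continuity of $X$ and the continuity of $\Lambda_t$ in $t$.
\hfill$\Box$

\medskip

Applying (2) to the half-spaces $\{\pm x_i>2s\}$, we obtain
\begin{equation}\label{supp}
\P\big(\supp X_s\not\subset\overline B(0,2ds)\big)\le Ce^{-s},\qquad s\ge1.
\end{equation}
Let $\cD$ be the class of test functions that are nonincreasing functions of the radius, vanish at radii at least $2\varrho$, and are not zero almost everywhere. For $f\in\cD$ write $u_f(t,\cdot)=V_tf$. With $\varrho_0=2\varrho+1$, Lemma \ref{gauss} gives, uniformly in $f\in\cD$,
\begin{equation}\label{ugauss}
u_f(t,t+\xi)\le C\exp\Big\{-\xi-\frac{(\xi-\varrho_0)^2}{2t}\Big\},\qquad t+\xi\ge\varrho_0.
\end{equation}

Let $v$ be a bounded nonnegative solution of the F-KPP equation for $t\ge L$ that depends only on time and radius. Put
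$$z(t,\xi):=(t+\xi)^\nu e^\xi\,v(t,t+\xi).$$
A direct computation shows that
\begin{equation}\label{z}
\partial_tz=\tfrac12\partial_\xi^2z-\Big(g(v)+\frac{\nu(\nu-1)}{2(t+\xi)^2}\Big)z.
\end{equation}
The transition density of Brownian motion on $(0,\infty)$ killed at $0$ satisfies
\begin{equation}\label{p}
p_\tau(x,y)=\frac{e^{-(x-y)^2/2\tau}}{\sqrt{2\pi\tau}}\big(1-e^{-2xy/\tau}\big)\le\sqrt{\frac2\pi}\,\frac{xy}{\tau^{3/2}}.
\end{equation}
Let $1\le b\le L/2$. On $\{\xi\ge-b\}$ the potential in \eqref{z} is at least $-Ct^{-2}$. So the Feynman--Kac formula on this half-line yields, for $t>L$ and $\xi\ge-b$,
\begin{equation}\label{upper}
z(t,\xi)\le e^{C/L}\Big[\sqrt{\frac2\pi}\,\frac{\xi+b}{(t-L)^{3/2}}\int_{-b}^\infty(y+b)z(L,y)\,\d y+t^\nu e^{-b}\sup v\Big].
\end{equation}
We write $z_f$ for $z$ when $v=u_f$. The following lemma is proved in the Appendix.

\begin{lemma}\label{edge}
\begin{description}
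\item[(1)] For all large $t$, uniformly in $f\in\cD$,
$$z_f(t,0)+\int_{-t/2}^0z_f(t,\xi)\,\d\xi\le Ct^{-4/3},\qquad\int_0^\infty z_f(t,\xi)\,\d\xi\le Ct^{-1/3}.$$
\item[(2)] The limit
$\cC(f):=\lim_{t\to\infty}\sqrt{2/\pi}\int_0^\infty\xi z_f(t,\xi)\,\d\xi$
exists in $(0,\infty)$, and the convergence is uniform in $f\in\cD$.
\item[(3)] For each $f\in\cD$, we have $u_f(t,m(t)+\xi)=(1+o(1))\,\cC(f)\,\xi e^{-\xi}$ as $t\to\infty$, uniformly for $(\log t)^2\le\xi\le t^{1/3}$.
\end{description}
\end{lemma}

By \eqref{ugauss}, the factor $(t+\xi)^\nu$ may be replaced by $t^\nu$ in (2), so $C_*=\cC(f_A)$. The uniformity in (2) and dominated convergence show that
\begin{equation}\label{cont}
\cC(f_n)\to\cC(f)\quad\text{if }f_n,f\in\cD\text{ and }V_tf_n\to V_tf\text{ a.e. for each }t>0.
\end{equation}
This applies when $f_n\uparrow f$. For $d\ge2$ it also shows that $C_*$ is right continuous in $\varrho$. Indeed, a positive level set of the distance to a closed set has Lebesgue measure zero, so $\P(\dist(x,\supp X_t)=\varrho)=0$ for almost every $x$.

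The next two lemmas provide the uniformity in $\theta$.

\begin{lemma}\label{unif}
Almost surely, $\limsup_{n\to\infty}\sup_{\theta\in\Theta}N^0_n(\theta)\le e^{-\uD(\Theta)}$, where $n$ runs over the integers.
\end{lemma}

{\bf Proof:} For $d=1$ this follows at once from \eqref{N}. Let $d\ge2$. For a cap $\Gamma\subset\Theta$, \eqref{N} and Fubini's theorem give
$$\frac1{|\Gamma|}\int_\Gamma N_n^0(\theta)\,\d\theta\le\E\big[e^{-\uD(\Theta)}\,\big|\,\F_n\big]\quad\text{a.s.}$$
This holds simultaneously for a countable base of caps. Since $N_n^0$ is continuous in $\theta$ and $\Theta$ is open, the right side bounds $\sup_\Theta N_n^0$. It converges a.s. to $e^{-\uD(\Theta)}$.
\hfill$\Box$

\medskip

A small value of $N_s^k(\theta)$ might be due to a small amount of mass near the front, and such mass can be lost with a probability that is not small. We therefore discount it. Given an integer $T$, put $\ell=T^{1/8}$ and
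$$G^k_s(\theta):=\Pi_s^\theta\big(\Phi((\cdot-k)\vee\ell)\big).$$

\begin{lemma}\label{trial}
There are $\gamma>0$ and $T_0$ such that the following holds. Let $T\ge T_0$, $s_0\ge0$ and $s_i=s_0+iT$. Let $a>0$ and $2T^{-\gamma}\le\epsilon\le1-a$. Then, for all $k$ and $\theta$,
$$\P\big(N^k_{s_{i-1}}(\theta)\le a\text{ and }G^k_{s_i}(\theta)>a+\epsilon\text{ for all }1\le i\le T\big)\le e^{-\epsilon T/2}.$$
\end{lemma}

{\bf Proof:} Let $\phi=\Phi(\cdot\vee\ell)$. Then $\int e^y(\Phi-\phi)_+(y)\,\d y\le C\ell^2$. By \eqref{U},
$$U_T\phi(\xi)\ge\Phi(\xi)-CT^{-1/4}e^{-\xi}=\Big(1-\frac{CT^{-1/4}}{h(\xi)}\Big)\Phi(\xi).$$
Put $\xi_0=-\frac18\log T$. For $\xi\ge\xi_0$ we have $h(\xi)\ge h(\xi_0)\ge\Phi(0)T^{-1/8}$, and so $U_T\phi(\xi)\ge(1-CT^{-1/8})\Phi(\xi)$. For $\xi<\xi_0$ we have $U_T\phi(\xi)\ge U_T\phi(\xi_0)$, and $\lambda^*-\Phi(\xi_0)$ is bounded by a negative power of $T$. Hence there is $\gamma>0$ such that $U_T\phi\ge(1-T^{-\gamma})\Phi$ on $\R$ for large $T$. Translation invariance and \eqref{P1} now give
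$$\E[G^k_{s+T}(\theta)\,|\,\F_s]\le N^k_s(\theta)+T^{-\gamma}.$$
On $\{N^k_{s_{i-1}}(\theta)\le a\}$, Markov's inequality yields
$$\P\big(G^k_{s_i}(\theta)>a+\epsilon\,\big|\,\F_{s_{i-1}}\big)\le\frac{a+\epsilon/2}{a+\epsilon}\le1-\frac\epsilon2.$$
The lemma follows by successive conditioning.
\hfill$\Box$

\section{Proofs of the main results}

For $q>0$ and large $t$, put
$$R_q(t):=m(t)-\log(q\log t).$$
We begin with two propositions that hold in every dimension. The first excludes vacancies.

\begin{proposition}\label{nohole}
Let $a,q>0$.
\begin{description}
\item[(1)] If $aqC_*>d-1$, then $\P\big(\uD(\Theta)>a,\ r_t(\Theta)<R_q(t)\big)\to0$.
\item[(2)] If $aqC_*>d$, then a.s. on $\{\uD(\Theta)>a\}$ we have $r_t(\Theta)\ge R_q(t)$ for all large $t$.
\end{description}
\end{proposition}

{\bf Proof:} Let $T=\lceil t^{1/10}\rceil$ and $s_i=(i+1)T$. Define the event
$$\mathcal G_t:=\Big\{\sup_{\theta\in\Theta}N^0_{s_i}(\theta)\le e^{-a}\text{ and }\supp X_{s_i}\subset\overline B(0,2ds_i)\text{ for }0\le i\le T\Big\}.$$
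It belongs to $\F_t$ when $t$ is large. By Lemma \ref{unif} and \eqref{supp}, a.s. on $\{\uD(\Theta)>a\}$ it occurs for all large $t$.

{\it Step 1.} We show that, for fixed $f\in\cD$ and any fixed $q>0$,
\begin{equation}\label{one}
\E\big[\Pi_t(f(r\theta-\cdot));\,\mathcal G_t\big]\le t^{-aq\cC(f)+o(1)}
\end{equation}
uniformly for $\theta\in\Theta$ and $0\le r\le R_q(t)$.

Let $s$ be one of the $s_i$, so that $s=O(t^{1/5})$. Let $|y|\le2ds$ and $\xi=s-\theta\cdot y$. The radius of $r\theta-y$ is largest when $r=R_q(t)$. It is therefore at most
$$R_q(t)-\theta\cdot y+O(s^2/t)=m(t-s)+\xi-\log(q\log t)+o(1).$$
We replace $\xi$ by $\xi\vee\ell$, where $\ell=T^{1/8}$, and use the monotonicity of $u_f$ and Lemma \ref{edge}(3). This gives
\begin{equation}\label{low}
u_f(t-s,r\theta-y)\ge p\,\Phi(\xi\vee\ell),\qquad p=(1-o(1))\,\cC(f)\,q\log t.
\end{equation}

Fix $a'\in(0,a)$. Let $\sigma$ be the first of the times $s_1,\dots,s_T$ at which $G^0(\theta)\le e^{-a'}$, with $\sigma=\infty$ if there is none. Lemma \ref{trial} gives $\P(\mathcal G_t,\sigma=\infty)\le e^{-T/C}$. On the event $\{\sigma=s_i,\ \supp X_{s_i}\subset\overline B(0,2ds_i)\}$, it follows from \eqref{markov}, \eqref{low} and \eqref{P2} that
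$$\E\big[\Pi_t(f(r\theta-\cdot))\,\big|\,\F_{s_i}\big]\le G^0_{s_i}(\theta)^p\le e^{-a'p}.$$
So the left side of \eqref{one} is at most $e^{-T/C}+e^{-a'p}$. Letting $a'\uparrow a$ proves \eqref{one}.

{\it Step 2.} We show that there are $f\in\cD$, with $\cC(f)$ as close to $C_*$ as we wish, and $\delta>0$ such that for all $t$ and $x$,
\begin{equation}\label{cell}
\P\big(\text{a point of }\overline B(x,2\delta)\text{ is vacant at some time in }[t,t+\delta]\,\big|\,\F_t\big)\le\Pi_t(f(x-\cdot)).
\end{equation}

Let $\phi_N(x)=((\varrho-1/N)^2-|x|^2)_+^3$ if $d\ge2$, and $\phi_N(x)=(-x-1/N)_+^3$ if $d=1$. Put $f_N=1-e^{-N\phi_N}$ for branching Brownian motion and $f_N=N(1-e^{-N\phi_N})$ for super-Brownian motion. Then $f_N\uparrow f_A$, so $\cC(f_N)\to C_*$. Fix a large $N$. The function $f_N$ is $C^2$ with bounded derivatives, and it is subharmonic near the boundary of its support. Hence $\Delta f_N\ge-Cf_N$. By comparison there is $K$ such that $V_s(\kappa f_N)\ge e^{-Ks}\kappa f_N$ for all $s\ge0$ and $\kappa\in[0,1]$. It follows from \eqref{markov} that
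$$\Pi_s\big(e^{-K(t+\delta-s)}f_N(x-\cdot)\big),\qquad t\le s\le t+\delta,$$
is a right continuous supermartingale. If $2\delta<1/N$, it equals $1$ whenever a point of $\overline B(x,2\delta)$ is vacant. The maximal inequality gives \eqref{cell} with $f=e^{-K\delta}f_N$. By \eqref{cont}, $\cC(f)\to\cC(f_N)$ as $\delta\to0$.

{\it Step 3.} Take a maximal $\delta$-separated subset of $\{r\theta:\theta\in\Theta,\ 0\le r\le R_q(t)\}$. It has $O(t^d)$ points. For fixed $q'>q$, only $O(t^{d-1})$ of them have radius above $R_{q'}(t)$. Suppose that $r_s(\Theta)<R_q(s)$ for some $s\in[t,t+\delta]$. Since $R_q(s)\le R_q(t)+\delta$, some point within $2\delta$ of our subset is then vacant at time $s$. By \eqref{cell} and \eqref{one},
\begin{align*}
&\P\big(\mathcal G_t,\ r_s(\Theta)<R_q(s)\text{ for some }s\in[t,t+\delta]\big)\\
&\qquad\le t^{d-1-aq\cC(f)+o(1)}+t^{d-aq'\cC(f)+o(1)}.
\end{align*}
Choose $\cC(f)$ close to $C_*$ and $q'$ large. The right side tends to $0$ in case (1), and it is summable over $t\in\delta\mathbb N$ in case (2).
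\hfill$\Box$

\medskip

To produce vacancies we condition on the process shortly before time $t$. Put
$$L:=(\log t)^4,\qquad x_\theta:=R_q(t)\theta,$$
and
$$H_t(\theta):=\Pi_{t-L}\big(u(L,x_\theta-\cdot)\big),\qquad Y_t(\theta):=H_t(\theta)^{1/(q\log t)}.$$
By \eqref{vac}, $H_t(\theta)$ is the probability, given $\F_{t-L}$, that $x_\theta$ is vacant at time $t$.

\begin{proposition}\label{hole}
Fix $q,\kappa>0$ and let $s=t^{1/4}$. For each $\theta$, almost surely,
\begin{equation}\label{Ylow}
\liminf_{t\to\infty}\E[Y_t(\theta)^\kappa\,|\,\F_s]\ge e^{-\kappa C_*D(\theta)}.
\end{equation}
Moreover, $Y_t(\theta)^\kappa=\Pi_{t-L}(f(x_\theta-\cdot))$ for a test function $f$, depending on $t$, which for large $t$ satisfies
\begin{equation}\label{vcrude}
V_{t-L-s}f(x_\theta-y)\le C(1+|\theta\cdot y-s|)\,e^{\theta\cdot y-s},\qquad y\in\R^d.
\end{equation}
\end{proposition}

{\bf Proof:} Let $\epsilon=\kappa/(q\log t)$. The stated identity holds with $f=\epsilon u(L,\cdot)$ for super-Brownian motion, and with $f=1-(1-u(L,\cdot))^\epsilon$ for branching Brownian motion. Put $v(\tau,\cdot)=V_{\tau-L}f$ for $\tau\ge L$, and let $z$ be associated with $v$ as in \eqref{z}. For large $t$, the function $v$ is nonincreasing in the radius and $v\le u\le C$. In \eqref{Ylow} we use the version $\Pi_s(v(t-s,x_\theta-\cdot))$ of the conditional expectation.

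Let $b=(\nu+3)\log t$. We first check that
\begin{equation}\label{mom}
\sqrt{\frac2\pi}\int_{-b}^\infty(y+b)z(L,y)\,\d y\le(1+o(1))\,\epsilon\,C_*.
\end{equation}
For super-Brownian motion this follows from Lemma \ref{edge}(1) and (2), because $bL^{-1/3}\to0$. For branching Brownian motion we use $f\le\epsilon|\log(1-u(L,\cdot))|$. At radii at least $L$, $u(L,\cdot)$ tends to $0$ uniformly, so $f\le(1+o(1))\epsilon u(L,\cdot)$. At radii at least $L/2$, considering the event of no branching gives $1-u(L,\cdot)\ge\frac12e^{-b_0L}$, so $f\le C\epsilon Lu(L,\cdot)$. By Lemma \ref{edge}(1), the interval $[-b,0]$ contributes at most $C\epsilon bL\cdot L^{-4/3}=o(\epsilon)$. Thus \eqref{mom} holds in this case too.

Define $\phi(\xi):=v(t-2s,R_q(t)-2s+\xi)$ for $\xi\ge0$, and $\phi(\xi):=\sup v$ for $\xi<0$. We apply \eqref{upper} at time $t-2s$ and at the point $\xi-(\nu+\frac32)\log t-\log(q\log t)$, which exceeds $-b$ when $\xi\ge0$. With \eqref{mom}, this gives
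\begin{align*}
\phi(\xi)&\le(1+o(1))\,t^{3/2}(q\log t)\,e^{-\xi}\big[\epsilon C_*t^{-3/2}(\xi+b)+Ct^{-3}\big]\\
&=(1+o(1))\,\kappa C_*(\xi+b)e^{-\xi}
\end{align*}
uniformly for $\xi\ge0$.

Fix $k>\log(\kappa C_*)$. For large $t$ we have $\phi\le\Phi(\cdot-k)$ on $[b^2,\infty)$, and therefore $\int e^\xi(\phi(\xi)-\Phi(\xi-k))_+\,\d\xi\le Cb^4$. The radius of $x_\theta-y$ is at least $R_q(t)-\theta\cdot y$, so $v(t-2s,x_\theta-y)\le\phi(2s-\theta\cdot y)$ for all $y$. We let this inequality evolve for a time $s$ and use \eqref{U}. With $\xi=s-\theta\cdot y$,
$$v(t-s,x_\theta-y)\le U_s\phi(\xi)\le\Phi(\xi-k)+Cb^4s^{-1/2}e^{-\xi}.$$
This implies \eqref{vcrude}. By \eqref{P3} it also implies
$$\E[Y_t(\theta)^\kappa\,|\,\F_s]\ge N_s^k(\theta)-Cb^4s^{-1/2}W_s(\theta).$$
The right side converges a.s. to $\exp\{-e^kD(\theta)\}$. Letting $k\downarrow\log(\kappa C_*)$ proves \eqref{Ylow}.
\hfill$\Box$

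\medskip

We will use the integer times $t_j:=\lfloor j(\log j)^5\rfloor$. For large $j$ they satisfy $t_{j-1}\le t_j-L_j$, where $L_j=(\log t_j)^4$. L\'evy's conditional Borel--Cantelli lemma therefore gives
\begin{equation}\label{levy}
\big\{r_{t_j}(\Theta)\le R_q(t_j)\text{ i.o.}\big\}=\Big\{\sum_j\P\big(r_{t_j}(\Theta)\le R_q(t_j)\,\big|\,\F_{t_j-L_j}\big)=\infty\Big\}\quad\text{a.s.}
\end{equation}

\subsection{Proof of Theorem \ref{thm1}: $d=1$}

By Proposition \ref{nohole}(2), if $aqC_*>1$ then the lower limit in the theorem is at least $-\log q$ a.s. on $\{D>a\}$. Letting $a$ and $q$ range over the rationals, we see that it is at least $\log(C_*D)$ a.s. on $\cS$.

For the reverse inequality, fix $0<a'<a$ and $q$ with $aqC_*<1$. We omit $\theta=1$ from the notation. Put $\omega_j=t_j^{-aqC_*}$, so that $\sum_j\omega_j=\infty$, and
$$F_j:=\{H_{t_j}>\omega_j\}=\{Y_{t_j}>e^{-aC_*}\}.$$
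For $K>0$, let $E=\{D<a',\ \sum_j\omega_j{\bf1}_{F_j}\le K\}$. Then $\sum_j\omega_j\P(F_j\cap E)\le K$. Hence $\liminf_j\P(F_j\cap E)=0$, and so
$$\liminf_{j\to\infty}\E[Y_{t_j};E]\le e^{-aC_*}\P(E).$$
On the other hand, $\P(E|\F_s)\to{\bf1}_E$ in $L^1$ as $s\to\infty$. By \eqref{Ylow} and Fatou's lemma,
$$\liminf_{j\to\infty}\E[Y_{t_j};E]\ge\E[e^{-C_*D};E]\ge e^{-a'C_*}\P(E).$$
It follows that $\P(E)=0$. As $K$ and $a'$ are arbitrary, $\sum_jH_{t_j}=\infty$ a.s. on $\{D<a\}$. By \eqref{levy}, a.s. on this event $M_{t_j}\le R_q(t_j)$ infinitely often. Letting $a$ and $q$ range over the rationals again, we conclude that the lower limit along the integers is at most $\log(C_*D)$.
\hfill$\Box$

\subsection{Proof of Theorem \ref{thm2}: positivity of $\uD$}

We propagate an upper bound on $N^k_s(\theta)$, valid for all $\theta$, from one dyadic time interval to the next. Let $n$ be a large integer, put $k=3dn$, and let
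$$\mathcal E_n:=\big\{\|X_n\|\ge n^2,\text{ and }\supp X_s\subset\overline B(0,2ds)\text{ for all integers }s\ge n\big\}.$$
By \eqref{supp} and the exponential growth of the total mass, $\P(\cS\setminus\mathcal E_n)\to0$. For $j\ge n$ put $\epsilon_j=j^{-2}$, and define $a_n=\frac12$ and $a_{j+1}=a_j+4\epsilon_j$. When $n$ is large, all $a_j$ are at most $\frac34$. Let
$$\mathcal A_j:=\big\{N_s^k(\theta)\le a_j\text{ for all }\theta\in\mathbb S^{d-1}\text{ and all integers }s\in[2^j,2^{j+1}]\big\}.$$

Choose a $4^{-j}$-net $\mathcal N_j$ of the sphere with at most $C4^{jd}$ points. By \eqref{h}, $\Phi(\xi+\epsilon)\ge(1-\epsilon)\Phi(\xi)$ for $\epsilon\ge0$. Since $8d\,2^{-j}\le\epsilon_j$, it follows from \eqref{P1} that on $\mathcal E_n$,
\begin{equation}\label{lip}
N^k_s(\theta')\le N_s^k(\theta)+\epsilon_j\quad\text{if }|\theta-\theta'|\le4^{-j}\text{ and }s\in[n,2^{j+2}]\text{ is an integer}.
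\end{equation}

{\it Step 1.} If $\|X_n\|\ge n^2$ and $\supp X_n\subset\overline B(0,2dn)$, then $N_n^k(\theta)\le e^{-\Phi(0)n^2}$ by the choice of $k$. On this event the conditional probability that the martingale $N^k(\theta)$ later exceeds $\frac14$ is at most $4e^{-\Phi(0)n^2}$. A union bound over $\mathcal N_n$ and \eqref{lip} give
\begin{equation}\label{start}
\P(\mathcal E_n\setminus\mathcal A_n)\le C4^{nd}e^{-\Phi(0)n^2}.
\end{equation}

{\it Step 2.} Fix $j\ge n$ and $\theta\in\mathcal N_j$. We apply Lemma \ref{trial} with $s_0=2^j$ and $T=\lfloor2^{j/2}\rfloor$. All the times $s_i$ then lie in $[2^j,2^{j+1}]$. Let $\sigma$ be the first of $s_1,\dots,s_T$ at which $G^k(\theta)\le a_j+\epsilon_j$, with $\sigma=\infty$ if there is none. The lemma gives
$$\P(\mathcal A_j,\ \sigma=\infty)\le e^{-\epsilon_jT/2}.$$
Put $p=e^j$. By \eqref{h}, for every $\xi$,
$$\Phi(\xi-j)\ge\Phi\big((\xi\vee\ell)-j\big)\ge p\Big(1-\frac j{h(\ell)}\Big)\Phi(\xi\vee\ell)\ge p(1-\epsilon_j)\Phi(\xi\vee\ell).$$
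So \eqref{P2} and \eqref{P1} imply that $N_\sigma^{k+j}(\theta)\le(a_j+2\epsilon_j)^p$ on $\{\sigma<\infty\}$. By \eqref{N} and Jensen's inequality, $N_s^k(\theta)^p\le N_s^{k+j}(\theta)$. The maximal inequality for $N^{k+j}(\theta)$ therefore gives
$$\P\big(\sigma<\infty,\ N^k_s(\theta)>a_j+3\epsilon_j\text{ for some integer }s\ge\sigma\big)
\le\Big(\frac{a_j+2\epsilon_j}{a_j+3\epsilon_j}\Big)^p\le e^{-\epsilon_jp}.$$
We sum over $\mathcal N_j$ and use \eqref{lip} to obtain
\begin{equation}\label{step}
\P\big((\mathcal E_n\cap\mathcal A_j)\setminus\mathcal A_{j+1}\big)\le C4^{jd}\Big(e^{-\lfloor2^{j/2}\rfloor/(2j^2)}+e^{-e^j/j^2}\Big).
\end{equation}

The right side of \eqref{step} is summable and does not depend on $n$. Together with \eqref{start}, this shows that $\P(\cS\setminus\bigcap_{j\ge n}\mathcal A_j)\to0$ as $n\to\infty$. By \eqref{N} and Fubini's theorem, a.s. on $\bigcap_{j\ge n}\mathcal A_j$ we have $\exp\{-e^kD(\theta)\}\le\frac34$ for almost every $\theta$. On this event $\uD\ge e^{-k}\log\frac43>0$.
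\hfill$\Box$

\subsection{Proof of Theorem \ref{thm3}: $d\ge2$}

The lower bounds on $r_t(\Theta)$ are contained in Proposition \ref{nohole}. The upper bounds follow from the next two lemmas. Fix $a,q>0$, and put $\T:=\{j^{1/3}:j\in\mathbb N\}$ and
$$\Theta_t:=\{\theta\in\Theta:H_t(\theta)>t^{-aqC_*}\}=\{\theta\in\Theta:Y_t(\theta)>e^{-aC_*}\}.$$
Note that $\T$ contains the positive integers.

\begin{lemma}\label{many}
Almost surely on $\{\uD(\Theta)<a\}$, we have $\liminf_{\T\ni t\to\infty}|\Theta_t|>0$.
\end{lemma}

{\bf Proof:} Fix an integer $\kappa\ge1$ and let $s=t^{1/4}$. We first show that
$$Z_t:=\int_\Theta\big(Y_t(\theta)^\kappa-\E[Y_t(\theta)^\kappa|\F_s]\big)\,\d\theta$$
tends to $0$ a.s. along $\T$.

Partition $\R^d\setminus\{0\}$ into finitely many cones of angular diameter at most $\eta:=s^{-1/4}$. The origin a.s. carries no $X_s$-mass. By the branching property, given $\F_s$ we may realize the future of $X$ as a sum of independent processes, started from the restrictions of $X_s$ to the cones. By Proposition \ref{hole}, $Y_t(\theta)^\kappa$ then factors over the cones. Write $Y_t(\theta)^\kappa=Y'(\theta)Y''(\theta)$, where $Y'(\theta)$ is the product over the cones that come within angle $\eta$ of $\theta$. Define $Z_t'$ as $Z_t$, with $Y'$ in place of $Y_t^\kappa$.

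We have $0\le Y'(\theta)-Y_t(\theta)^\kappa\le1-Y''(\theta)$. If $s\theta+x$ makes an angle of at least $\eta$ with $\theta$, then $|x|\ge s\eta/2$. So \eqref{P3}, \eqref{vcrude}, \eqref{markov} and Girsanov's formula give
$$\E[1-Y''(\theta)]\le C\,{\rm E}\big[1+|B_s|;\ |B_s|\ge s\eta/2\big]\le Ce^{-\sqrt s/C}.$$
Thus $\E|Z_t-Z_t'|\le Ce^{-\sqrt s/C}$.

Given $\F_s$, the variable $Y'(\theta)$ is independent of the family of all $Y'(\theta')$ with $\theta'$ at angle more than $3\eta$ from $\theta$. Expand $(Z_t')^{2K}$ as an integral over $2K$ directions. The integrand is bounded by $1$. It has mean zero unless each direction is within angle $3\eta$ of another one, in which case the directions form at most $K$ clusters. Hence
$$\E(Z_t')^{2K}\le C_K\,\eta^{(d-1)K}.$$
As $K$ is arbitrary, $\P(|Z_t|>\epsilon)$ decays faster than any power of $t$, for every $\epsilon>0$. So $Z_t\to0$ a.s. along $\T$.

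We combine this with \eqref{Ylow}, Fubini's theorem and Fatou's lemma. Almost surely, for every $\kappa$,
$$\liminf_{\T\ni t\to\infty}|\Theta_t|+e^{-\kappa aC_*}\ge\liminf_{\T\ni t\to\infty}\int_\Theta Y_t(\theta)^\kappa\,\d\theta\ge\int_\Theta e^{-\kappa C_*D(\theta)}\,\d\theta.$$
If $\uD(\Theta)<a$, the last integral exceeds $e^{-\kappa aC_*}$ for large $\kappa$.
\hfill$\Box$

\begin{lemma}\label{indep}
For large $t$,
$$\P\big(r_t(\Theta)>R_q(t)\,\big|\,\F_{t-L}\big)\le\exp\big\{-C^{-1}|\Theta_t|\,(t/L)^{d-1}\,t^{-aqC_*}\big\}+\mathcal R_t,$$
where $\mathcal R_t\ge0$ and $\E\mathcal R_t\le t^Ce^{-L}$.
\end{lemma}

{\bf Proof:} Condition on $\F_{t-L}$. Choose a maximal family $x_1,\dots,x_J$ of points of $\{x_\theta:\theta\in\Theta_t\}$ with mutual distances at least $10L$. Then
$$C^{-1}|\Theta_t|(t/L)^{d-1}\le J\le Ct^{d-1}.$$
The balls $B(x_i,5L)$ are disjoint. Realize the future of $X$ as a sum of independent processes, started from the restrictions of $X_{t-L}$ to these balls and to the rest of the space. Let $E_i$ be the event that the process started in $B(x_i,5L)$ gives no mass to $B(x_i,\varrho)$ at time $t$. The events $E_i$ are independent, and each has probability at least $t^{-aqC_*}$.

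If $E_i$ occurs and $x_i$ is not vacant, then $B(x_i,\varrho)$ is reached from outside $B(x_i,5L)$. By Lemma \ref{gauss}, $u(L,r)\le Ce^{-L-r}$ for $r\ge5L$. So the probability of this is at most
$$\int_{|y-x_i|\ge5L}u(L,x_i-y)\,X_{t-L}(\d y)\le Ce^{-L-R_q(t)}\int e^{|y|}\,X_{t-L}(\d y).$$
Let $\mathcal R_t$ be the right side multiplied by $Ct^{d-1}$. The bound on its mean follows from \eqref{markov}, the estimate ${\rm E}e^{|B_\tau|}\le C(1+\tau)^de^{\tau/2}$, and $t-R_q(t)=O(\log t)$.
\hfill$\Box$

\medskip

{\bf Proof of Theorem \ref{thm3}:} Since $L=(\log t)^4$, the sum of $\E\mathcal R_t$ over $t\in\T$ is finite. By Theorem \ref{thm2}, $0<\uD(\Theta)<\infty$ a.s. on $\cS$.

{\it Step 1: the lower limit.} Suppose that $aqC_*<d$. By Lemmas \ref{many} and \ref{indep}, a.s. on $\{\uD(\Theta)<a\}$,
$$\P\big(r_{t_j}(\Theta)\le R_q(t_j)\,\big|\,\F_{t_j-L_j}\big)\ge\tfrac12\min\big\{1,\ t_j^{\,d-1-aqC_*-o(1)}\big\}-\mathcal R_{t_j}.$$
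The sum over $j$ diverges. By \eqref{levy}, $\liminf_t\chi_t\le-\log q$ a.s. on $\{\uD(\Theta)<a\}$. If instead $aqC_*>d$, Proposition \ref{nohole}(2) gives $\liminf_t\chi_t\ge-\log q$ a.s. on $\{\uD(\Theta)>a\}$. Letting $a$ and $q$ range over the rationals, we obtain $\liminf_t\chi_t=\log(C_*\uD(\Theta)/d)$ a.s. on $\cS$.

{\it Step 2: the upper limit.} Suppose that $aqC_*<d-1$. By the right continuity of $C_*$ in $\varrho$, this remains true when $\varrho$ is replaced by a slightly larger $\varrho'$. We apply Lemmas \ref{many} and \ref{indep} with $\varrho'$, and mark the corresponding objects with a prime. The probabilities
$$\P\big(r'_t(\Theta)>R_q(t),\ |\Theta_t'|\ge1/\log t\big)$$
are summable over $\T$. Hence, a.s. on $\{\uD(\Theta)<a\}$, for every large $t\in\T$ there are $\theta\in\Theta$ and $0\le r\le R_q(t)+1/t$ with $X_t(B(r\theta,\varrho'))=0$.

Condition on $\F_t$ and choose such a ball, when one exists. We use Lemma \ref{gauss}(2) with $\epsilon=(\varrho'-\varrho)/2$. The conditional probability that $B(r\theta,\varrho)$ receives mass during $[t,t+t^{-2}]$ is at most $C\|X_t\|e^{-t^2/C}$. The mean of this bound is summable over $\T$, and the intervals $[t,t+t^{-2}]$, $t\in\T$, cover $[1,\infty)$. It follows that $\limsup_t\chi_t\le-\log q$ a.s. on $\{\uD(\Theta)<a\}$. Therefore
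\begin{equation}\label{limsup}
\limsup_{t\to\infty}\chi_t\le\log\frac{C_*\uD(\Theta)}{d-1}\quad\text{a.s. on }\cS.
\end{equation}

{\it Step 3: convergence in probability.} We split $\cS$ according to the value of $\uD(\Theta)$ and apply Proposition \ref{nohole}(1). For every $\epsilon>0$, this gives
$$\P\Big(\cS,\ \chi_t<\log\frac{C_*\uD(\Theta)}{d-1}-\epsilon\Big)\to0.$$
Together with \eqref{limsup}, this proves the convergence in probability. The convergence is then almost sure along a subsequence, so equality holds in \eqref{limsup}.
\hfill$\Box$

\appendix
\section{Appendix}

{\bf Proof of Lemma \ref{edge}:} Write $z=z_f$ and $I(t)=\int_0^\infty\xi z(t,\xi)\,\d\xi$. The constants $C$ below do not depend on $f\in\cD$.

{\it Step 1.} Apply \eqref{upper} with $b=(\nu+3)\log t$ and $L=2b$. By \eqref{ugauss}, the integral in \eqref{upper} is at most $Cb^{\nu+2}$. Thus, for large $t$,
$$z(t,\xi)\le C(\log t)^{\nu+2}(\xi+b+1)\,t^{-3/2},\qquad\xi\ge-b.$$
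We use this bound on $[-b,\sqrt t\log t]$. On $[-t/2,-b]$ we use $z\le Ct^\nu e^\xi$, and beyond $\sqrt t\log t$ we use \eqref{ugauss}. This proves (1).

{\it Step 2.} Multiply \eqref{z} by $\xi$ and integrate over $(0,\infty)$. The bound \eqref{ugauss} justifies the integration by parts. We get
$$I'(t)\le\tfrac12z(t,0)+Ct^{-2}I(t).$$
By (1), for large $L$ and all $t\ge L$,
\begin{equation}\label{Iup}
I(t)\le e^{C/L}\big(I(L)+CL^{-1/3}\big).
\end{equation}
Hence $I(t)$ is bounded for large $t$, uniformly in $f$, and $\limsup I\le\liminf I$. So $\cC(f)$ exists and is finite.

Let $\xi_t$ satisfy $\xi_t/\log t\to\infty$ and $\xi_t=o(\sqrt t)$. We apply \eqref{upper} with $L=\sqrt t$ and $b=(\nu+3)\log t$, and use (1). This gives
\begin{equation}\label{zup}
\limsup_{t\to\infty}\frac{t^{3/2}z(t,\xi_t)}{\xi_t}\le\cC(f).
\end{equation}

{\it Step 3.} Now fix large constants $b$ and $L$. By \eqref{ugauss}, for $x\ge0$ and $t\ge L$,
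$$g\big(u_f(t,t+b+x)\big)\le Q(x):=g(Ce^{-b-x}).$$
Let $p^Q_\tau$ be the transition density of Brownian motion killed at $0$ and at rate $Q$. By Duhamel's formula,
$$p_\tau(x,y)-p^Q_\tau(x,y)\le\int_0^\tau\!\!\int_0^\infty p_s(x,x')\,Q(x')\,p_{\tau-s}(x',y)\,\d x'\,\d s.$$
For $s\le\tau/2$ we bound the last factor by \eqref{p}, and use $\int_0^\infty p_s(x,x')\,\d s=2(x\wedge x')\le2x$. The range $s>\tau/2$ is symmetric. We obtain
$$p^Q_\tau(x,y)\ge p_\tau(x,y)-\epsilon_b\sqrt{\frac2\pi}\,\frac{xy}{\tau^{3/2}},\qquad\epsilon_b:=C\int_0^\infty x'Q(x')\,\d x'.$$
By \eqref{gint}, $\epsilon_b\to0$ as $b\to\infty$. We take $b$ so large that $\epsilon_b<1$. The Feynman--Kac formula for \eqref{z} gives
$$z(t,b+x)\ge e^{-C/L}\int_0^\infty p^Q_{t-L}(x,y)\,z(L,b+y)\,\d y.$$
The bound \eqref{p} is asymptotically an equality when $x+y=o(\sqrt\tau)$. So Fatou's lemma yields
\begin{equation}\label{zlow}
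\liminf_{t\to\infty}\frac{t^{3/2}z(t,\xi_t)}{\xi_t}\ge e^{-C/L}(1-\epsilon_b)\sqrt{\frac2\pi}\int_b^\infty(y-b)\,z(L,y)\,\d y.
\end{equation}

Since $z>0$, \eqref{zup} and \eqref{zlow} show that $\cC(f)>0$. By (1), the integral in \eqref{zlow} is at least $I(L)-CbL^{-1/3}$. Taking $b=L^{1/6}$, we find that the right side of \eqref{zlow} is at least $\sqrt{2/\pi}\,I(L)-o(1)$ as $L\to\infty$, uniformly in $f$. Together with \eqref{zup} and \eqref{Iup}, this proves the uniform convergence in (2). It also shows that $t^{3/2}z(t,\xi_t)/\xi_t\to\cC(f)$.

Finally, for $(\log t)^2\le\xi\le t^{1/3}$ we have
$$u_f(t,m(t)+\xi)=(1+o(1))\,t^{3/2}e^{-\xi}\,z\big(t,\xi-(\nu+\tfrac32)\log t\big).$$
Since $\xi_t$ was arbitrary, (3) follows.
\hfill$\Box$

\end{document}
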